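# The pseudo-dimension of contracts: a short proof of the tight trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman, Ponitka and Soumalias determined, up to logarithmic factors, the pseudo-dimension needed to approximate all linear or all bounded contracts. We give a short proof whose only tools are the Sauer–Shelah lemma and binomial estimates. The lower bound uses one family of agents, arranged in pairs so that no contract is good for both members of a pair. This makes the structural lemma of the original proof unnecessary. It also extends the theorem from $\varepsilon<1/(24m^2)$ to $\varepsilon\le1/40$, closing a gap left open there. We then reprove the accompanying sample-complexity results, with no logarithmic losses.

## 1. Setting and results

There are $m\ge2$ outcomes $0,\dots,m-1$, with rewards $r_j\ge0$ and $r_0=0$. An agent's *type* $\theta$ consists of $n\ge2$ actions. Action $i$ has an outcome distribution $f_i$ and a cost $c_i\ge0$, with $c_0=0$. Types with fewer actions are padded with copies of action $0$.

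Given a *contract* $t\in\mathbb R_{\ge0}^m$, the agent chooses $i$ to maximize $f_i\cdot t-c_i$, breaking ties in the principal's favour. The principal earns $u(\theta,t)=f_i\cdot(r-t)$. For a distribution $\mathcal D$ of types, let $\mathrm{OPT}(\mathcal C,\mathcal D)=\sup_{t\in\mathcal C}\mathbb E_{\mathcal D}\,u(\theta,t)$.

A class $\mathcal A\subseteq\mathcal C$ is an *$\varepsilon$-approximation* of $\mathcal C$ if $\mathrm{OPT}(\mathcal A,\mathcal D)\ge\mathrm{OPT}(\mathcal C,\mathcal D)-\varepsilon$ for every $\mathcal D$. Its *pseudo-dimension* $\operatorname{Pdim}(\mathcal A)$ is the largest $d$ for which some $d$ tests "$u(\theta_i,t)\ge\tau_i$" take all $2^d$ truth patterns as $t$ ranges over $\mathcal A$.

We treat three classes together. In each case $q/2\le s\le q$, and $\log$ denotes $\log_2$.

| Class | $\mathcal C$ | $q$ | $s$ |
|---|---|---|---|
| linear | $\{\alpha r:0\le\alpha\le1\}$ | $1$ | $1$ |
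| bounded | $[0,1]^m$ | $m$ | $m-1$ |
| unbounded | $\mathbb R_{\ge0}^m$ | $m$ | $m-1$ |

**Theorem 1 (the trade-off).**

**(a)** $\operatorname{Pdim}(\mathcal C)\le8q\log n$.

**(b)** Let $\mathcal C$ be linear or bounded, $r\in[0,1]^m$ and $0<\varepsilon\le1$. Then $\mathcal C$ has an $\varepsilon$-approximation of size at most $(3/\varepsilon)^{2q}$, and hence of pseudo-dimension at most $2q\log(3/\varepsilon)$.

**(c)** Let $r_1,\dots,r_s\ge1$ and $0<\varepsilon\le1/40$. Every $\varepsilon$-approximation $\mathcal A$ of $\mathcal C$ satisfies
$$\operatorname{Pdim}(\mathcal A)\ \ge\ \frac{s}{40}\left\lfloor\log\min\Big\{n,\frac1{20\varepsilon}\Big\}\right\rfloor .$$

The reward assumptions are those of [1]. A class approximates itself, so under the assumption of (c) all three classes have pseudo-dimension $\Theta(q\log n)$. Under both assumptions, the least pseudo-dimension of an $\varepsilon$-approximation of the linear or bounded class is
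$$\Theta\big(q\log\min\{n,1/\varepsilon\}\big)\qquad\text{for all }m,n\ge2\text{ and }\varepsilon\le1/40 .$$

### Previous results

The trade-off is the main result of Dütting, Feldman, Ponitka and Soumalias [1, Theorems 4.1, 4.4, 4.5, 4.7, 4.10, 4.11]. For linear contracts they obtain the orders above. For bounded contracts they prove:

- an upper bound $O(m\log n+m\log m)$, also valid for unbounded contracts, using the delineability theorem of [3];
- an $\varepsilon$-approximation of pseudo-dimension $O(m\log(1/\varepsilon)+m\log m)$, using the spherical-code discretization of [4];
- a lower bound $\Omega(m\log\min\{n,1/\varepsilon\})$ when $\varepsilon<1/(24m^2)$ or $\varepsilon\le1/(24nm)$. Larger $\varepsilon$ is left open.

They also determine the sample complexity up to logarithmic factors. Høgsgaard [2] removed the extra logarithm for linear contracts. I know of no other proof of the pseudo-dimension lower bound for approximations.

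### What is new

The lower bound in [1] has four stages:

1. One family of types forces $\mathcal A$ to contain a contract near every point of a grid (Lemma 4.8). This loses a factor $m$ in $\varepsilon$.
2. A second family is shattered by those contracts (Lemma 4.9 and Theorem 4.10).
3. General $\varepsilon$ is handled by deleting actions (Theorem 4.11).
4. Linear contracts are handled by a reduction to two outcomes (Lemma A.1).

We never locate the contracts of $\mathcal A$. Instead we pair each test type with an opposite type, so that near-optimality directly prescribes the results of the tests. Stages 1, 3 and 4 disappear, and so does the factor $m$. We keep two ideas from [1]: binary encoding, and equal-revenue agents (see also [5]).

For the upper bounds, we replace the two imported theorems by a few lines each, using known ideas. Part (a) is a sign-pattern count in the style of [3, 8]. Part (b) moves a contract towards $r$, as in [4, 6], and rounds it to a uniform grid, as in [7].

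Sections 2 and 3 are the whole proof of Theorem 1. Section 4 treats sample complexity and so completes Table 1 of [1]. As far as I know, the range of (c) and the optimal sample bound for bounded contracts are new. We do not revisit the extensions in [1, Section 6].

### Tools

The Sauer–Shelah lemma [9] says that a subset of $\{0,1\}^M$ that shatters no $d+1$ coordinates has at most $\sum_{i\le d}\binom Mi$ elements. This sum is at most $(eM/d)^d$ for $1\le d\le M$. It is at most $2^{H(\gamma)M}$ for $d\le\gamma M$ and $\gamma\le1/2$, where $H$ is binary entropy.

## 2. The lower bound

The following lemma gives an agent for whom each payment in a prescribed set is optimal.

**Lemma 2.** Let $r_j\ge1$, and let $Y\subseteq[0,\frac12]$ have between $1$ and $n-1$ elements. There is a type $\theta$ whose *loss* $L(t)=r_j-\frac12-u(\theta,t)$ satisfies, for every contract $t$:

1. $L(t)\ge0$, with equality if $t_0=0$ and $t_j\in Y$;
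2. if $L(t)<\frac12$, then $y\le t_j-t_0\le y+2L(t)$ for some $y\in Y$.

*Proof.* List $Y$ as $y_1<y_2<\cdots$. Action $i$ costs $c_i$ and yields outcome $j$ with probability $p_i$, and outcome $0$ otherwise, where
$$p_0=c_0=0,\qquad p_i=\frac{r_j-1/2}{r_j-y_i}\in[\tfrac12,1],\qquad c_i=c_{i-1}+y_i(p_i-p_{i-1}).$$

Put $x=t_j-t_0$. The $p_i$ are strictly increasing, and moving from action $i-1$ to action $i$ gains the agent $(p_i-p_{i-1})(x-y_i)$. So he takes the last $i$ with $y_i\le x$, or action $0$ if there is none. (At a tie, $x=y_i<r_j$ and the principal prefers $i$.)

The principal earns $p_i(r_j-x)-t_0$. Hence $L(t)=p_i(x-y_i)+t_0$ if $i\ge1$, and $L(t)\ge\frac12$ if $i=0$. Both claims follow. ∎

**Proof of Theorem 1(c).** Let $k=2^\ell\ge2$ be the largest power of two not exceeding $\min\{n,1/(20\varepsilon)\}$. A *position* is a pair $a=(j,i)$ with $1\le j\le s$ and $1\le i\le\ell$. There are $D=s\ell$ positions.

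*Opposite types.* For $a=(j,i)$ and $b\in\{0,1\}$, let $\theta_{a,b}$ be the type of Lemma 2 for outcome $j$ and the set
$$Y=\Big\{\frac{w}{2k}\ :\ w\in\{0,\dots,k-1\}\text{ has }i\text{-th bit }b\Big\}.$$
This is allowed because $|Y|=k/2\le n-1$.

Say that $t$ *serves* a type if its loss is at most $1/(5k)$. By part 2 of the lemma, if $t$ serves $\theta_{a,b}$, then the $i$-th bit of $\lfloor2k(t_j-t_0)\rfloor$ is $b$. So no contract serves both $\theta_{a,0}$ and $\theta_{a,1}$.

Define the pattern $\pi(t)\in\{0,1\}^D$ by setting $\pi(t)_a=1$ exactly when $t$ serves $\theta_{a,1}$. Each coordinate of $\pi$ is a threshold test on $u$, and
$$t\text{ serves }\theta_{a,b}\quad\Longrightarrow\quad\pi(t)_a=b.\tag{1}$$

*Every pattern is nearly attained.* Fix $z\in\{0,1\}^D$ and take the uniform distribution on the $D$ types $\theta_{a,z_a}$. Let $w_j$ be the integer with bits $z_{(j,1)},\dots,z_{(j,\ell)}$. The class $\mathcal C$ contains a contract with $t_0=0$ and $t_j=w_j/(2k)$ for $1\le j\le s$; in the linear case take $\alpha=w_1/(2kr_1)$. This contract has loss $0$ on all $D$ types.

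The infimum of the average loss over $\mathcal A$ is therefore at most $\varepsilon\le1/(20k)$. Since losses are nonnegative, a contract that fails to serve $U$ of the types has average loss at least $U/(5kD)$. So some $t\in\mathcal A$ has $U\le D/4$. By (1), $\pi(t)$ differs from $z$ in at most $D/4$ positions.

*Counting.* The Hamming balls of radius $D/4$ around the points of $\pi(\mathcal A)$ thus cover $\{0,1\}^D$. If $\operatorname{Pdim}(\mathcal A)\le D/40$, Sauer–Shelah gives
$$2^D\le|\pi(\mathcal A)|\cdot2^{H(1/4)D}\le2^{(H(1/40)+H(1/4))D}.$$
This is false, because $H(1/40)<0.17$ and $H(1/4)<0.82$. ∎

**Remark (large $\varepsilon$).** The linear lower bound in [1] is written for all $\varepsilon<1$. For $1/40<\varepsilon<1/2$ it amounts to $\operatorname{Pdim}(\mathcal A)\ge1$, which holds as follows. The type that always yields outcome $1$ forces $\mathcal A$ to contain a contract with $t_1<\frac12$. The type that yields outcome $0$ for free, or outcome $1$ at cost $\frac12$, forces one with $t_1\ge\frac12$. The first type separates these two contracts.

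For $\varepsilon\ge1/2$ no positive bound holds when $r=(0,1,\dots,1)$, because the singleton $\{r/2\}$ is a $\frac12$-approximation. Indeed, a contract inducing an action $(f,c)$ earns at most $f\cdot r-c$. Under $r/2$ the principal earns as much as she pays, which is at least $f\cdot r/2-c$.

## 3. The upper bounds

**Proof of Theorem 1(a).** First, $M\ge q$ affine inequalities $h_i\ge0$ on $\mathbb R^q$ have at most $(eM/q)^q$ truth patterns. To see this, note that any $q+1$ of the functions have a nontrivial combination $\sum\lambda_ih_i$ that is constant. The pattern "$h_i\ge0$ exactly when $\lambda_i>0$" and its complement cannot both occur, since the sum would be strictly larger at the first. Now apply Sauer–Shelah.

By the tie-breaking rule, $u(\theta,t)\ge\tau$ holds exactly when some action $i$ satisfies
$$f_i\cdot(r-t)\ge\tau\qquad\text{and}\qquad f_i\cdot t-c_i\ge f_{i'}\cdot t-c_{i'}\quad\text{for all }i'\ne i.$$
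So each test is decided by $n^2$ affine inequalities in the $q$ parameters of $t$. If $d=xq\ge q$ tests are shattered, then $2^d\le(edn^2/q)^q$. Hence
$$2^x\le en^2x\le3n^2\,2^{x/2}\le n^4\,2^{x/2},$$
and $x\le8\log n$. ∎

The same count gives the refinement in [1, Theorem 4.1]. Suppose that, under linear contracts, each type's expected reward jumps at no more than $\kappa$ values of $\alpha$. Then $O(\kappa+1)$ inequalities decide each test, and the bound becomes $O(\log(\kappa+2))$.

**Proof of Theorem 1(b).** Put $\lambda=\varepsilon/4$. Cut $[0,1]$ into $\lceil8/\varepsilon^2\rceil\le(3/\varepsilon)^2$ equal intervals. Let $G_\varepsilon\subseteq\mathcal C$ consist of the contracts whose $q$ parameters are midpoints of these intervals. Every contract of $\mathcal C$ is within $\lambda^2$ of $G_\varepsilon$ in the maximum norm.

The class $\mathcal C$ is convex and contains $r$. So for each $t\in\mathcal C$ there is $t'\in G_\varepsilon$ with
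$$t'-t=\lambda(r-t)+\xi,\qquad\|\xi\|_\infty\le\lambda^2 .$$
Let $f$ and $f'$ be the outcome distributions that a type $\theta$ chooses under $t$ and $t'$. Adding the two best-response inequalities gives $(f'-f)\cdot(t'-t)\ge0$, and hence $(f'-f)\cdot(r-t)\ge-2\lambda$. Therefore, for every $\theta$,
$$u(\theta,t')=f'\cdot(r-t)-f'\cdot(t'-t)\ \ge\ u(\theta,t)-2\lambda-(\lambda+\lambda^2)\ \ge\ u(\theta,t)-\varepsilon.\tag{2}$$
Taking expectations shows that $G_\varepsilon$ is an $\varepsilon$-approximation. ∎

## 4. Sample complexity

An *$(\varepsilon,\delta)$-learner* for $\mathcal C$ receives $N$ independent types from an arbitrary distribution $\mathcal D$. With probability at least $1-\delta$, it returns a contract in $\mathcal C$ that earns at least $\mathrm{OPT}(\mathcal C,\mathcal D)-\varepsilon$.

**Theorem 3.** In (a) and (b), let $\mathcal C$ be linear or bounded.

**(a)** Let $r\in[0,1]^m$ and $\varepsilon,\delta\in(0,1)$. Maximizing empirical utility over a grid $G_\eta$, with $\eta=\Theta(\varepsilon)$, is an $(\varepsilon,\delta)$-learner with $N=O((q+\ln(1/\delta))/\varepsilon^2)$. For linear contracts it runs in polynomial time.

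**(b)** Let $r_1,\dots,r_s\ge1$, $\varepsilon\le1/40$ and $\delta\le1/4$. Every $(\varepsilon,\delta)$-learner needs $N=\Omega((q+\ln(1/\delta))/\varepsilon^2)$.

**(c)** Let $m\ge3$, $(r_0,r_1,r_2)=(0,0,1)$, $\varepsilon<1/4$ and $\delta<1$. Unbounded contracts have no deterministic $(\varepsilon,\delta)$-learner with finite $N$. For $\delta<1/2$ they have no randomized one either.

The impossibility proof in [1] uses the same rewards as (c) and treats deterministic learners.

### Proof of (a)

The linear grid has $O(1/\eta^2)$ contracts, which gives the running time. Hoeffding's inequality and a union bound over $G_{\varepsilon/3}$ already give $N=O((q\ln(3/\varepsilon)+\ln(1/\delta))/\varepsilon^2)$. This recovers the upper bounds in Table 1 of [1].

The rest of the proof only removes the factor $\ln(3/\varepsilon)$. It applies the standard method of localized chaining (see [11]) to the one-sided inequality (2).

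Write $u_t=u(\cdot,t)\in[-1,1]$, and let $P$ and $\hat P$ denote true and empirical means. Put $\eta=2^{-K}$ and $\Gamma_0=\{r\}$. For $1\le k\le K$ put $\Gamma_k=G_{2^{-k}}$, so that $|\Gamma_k|\le e^{4qk}$. For each $t\in\Gamma_k$, fix a parent $t'\in\Gamma_{k-1}$ such that
$$g_{k,t}=u_{t'}-u_t+2^{1-k}$$
takes values in $[0,3]$. A parent exists by (2) when $k\ge2$, and because $u_r=0$ when $k=1$.

Let $N\ge6(5q+\ln(2/\delta))/\eta^2$. For a function $g$ with values in $[0,3]$, Chernoff's lower-tail bound states that $\Pr[(P-\hat P)g>y\sqrt{Pg}\,]\le e^{-Ny^2/6}$. By a union bound, except with probability $\sum_{k\ge1}e^{4qk}e^{-5qk}\delta/2\le\delta/2$,
$$(P-\hat P)g_{k,t}\le\eta\sqrt{k\,Pg_{k,t}}\qquad\text{for all }1\le k\le K\text{ and }t\in\Gamma_k.\tag{3}$$
Now apply Hoeffding's inequality to the best contract of $\Gamma_K$ under $\mathcal D$. Except with probability $e^{-N\eta^2/2}\le\delta/2$, the empirical maximizer $\hat t\in\Gamma_K$ has $\hat Pu_{\hat t}\ge\mathrm{OPT}-2\eta$.

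Assume both events hold. Write $Pu_{\hat t}=\mathrm{OPT}-x\eta$, and suppose $x\ge1$. Let $\hat t=t^K,\dots,t^0=r$ be the chain of parents, and put $g_k=g_{k,t^k}$. Summing the parent inequalities gives $Pu_{t^k}\ge\mathrm{OPT}-x\eta-2^{1-k}$. Also $Pu_{t^{k-1}}\le\mathrm{OPT}$. Hence
$$Pg_k\le x\eta+2^{2-k}\le5x\,2^{-k}.$$
The sum $\sum_kg_k$ telescopes to a constant minus $u_{\hat t}$, so (3) yields
$$(x-2)\eta\le(\hat P-P)u_{\hat t}=\sum_{k=1}^K(P-\hat P)g_k\le\eta\sqrt{5x}\,\sum_{k\ge1}\sqrt{k2^{-k}}.$$
The series converges, so $x\le C$ for an absolute constant $C\ge1$. Take $\eta$ to be the largest power of two not exceeding $\varepsilon/C$. ∎

### Proof of (b)

As in [1], we reduce to hypothesis testing. We use Le Cam's inequality [10, Chapter 2]: if a test on $N$ samples distinguishes distributions $Q$ and $Q'$ with average error at most $p\le\frac12$, then their affinity $\rho=\sum_\omega\sqrt{Q(\omega)Q'(\omega)}$ satisfies $\rho^{2N}\le4p(1-p)$.

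For $1\le j\le s$, define two types that use only outcomes $0$ and $j$.

- The type $\phi_{j,0}$ always yields $j$.
- The type $\phi_{j,1}$ yields $j$ with probability $1-1/r_j$ for free, or surely at cost $1/(2r_j)$. It takes the costly action exactly when $t_j-t_0\ge\frac12$.

With $h_j(t)=\mathbf 1[t_j\ge\frac12]$, we have
$$u(\phi_{j,b},t)\le r_j-\tfrac b2-\tfrac12\mathbf 1[h_j(t)\ne b],$$
with equality when $t_0=0$ and $t_j\in\{0,\frac12\}$.

Put $\beta=16\varepsilon<\frac12$. For $z\in\{0,1\}^s$, let $\mathcal D_z$ draw $\phi_{j,b}$ with $j$ uniform and with $b=z_j$ with probability $(1+\beta)/2$. Compare $t$ with a contract that pays $z_j/2$ on each outcome $1\le j\le s$ and nothing on outcome $0$. Each $j$ with $h_j(t)\ne z_j$ costs at least $\beta/(2s)$. So an $\varepsilon$-optimal contract gets at most $s/8$ bits wrong.

Averaged over $z$ and $j$, a learner's bit $h_j$ is therefore wrong with probability at most $\frac18+\delta\le\frac38$. So for some $j$, and some $z,z'$ differing only at $j$, this bit distinguishes $\mathcal D_z$ from $\mathcal D_{z'}$ with average error at most $\frac38$. By AM–GM, their affinity is
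$$\frac{s-1+\sqrt{1-\beta^2}}{s}\ge(1-\beta^2)^{1/(2s)}.$$
Thus $(1-\beta^2)^{N/s}\le15/16$.

Also, the majority of the bits $h_j$ distinguishes $\mathcal D_{0\cdots0}$ from $\mathcal D_{1\cdots1}$ with error at most $\delta$. These distributions have affinity $\sqrt{1-\beta^2}$, so $(1-\beta^2)^N\le4\delta$. Since $1-\beta^2\ge e^{-2\beta^2}$, we obtain
$$2\beta^2N\ge\max\Big\{s\ln\frac{16}{15},\ \ln\frac1{4\delta}\Big\},$$
which proves (b). ∎

### Proof of (c)

We use the example of [1], with a shorter calculation. Let $0<\eta<\frac14-\varepsilon$. On outcomes $0,1,2$, the type $\theta$ has a free action $(0,\frac12,\frac12)$ and an action $(\eta,0,1-\eta)$ of cost $\frac14$. Paying $1/(4\eta)$ on outcome $0$ alone earns $\frac34-\eta$, which is the whole surplus of the costly action.

An $\varepsilon$-optimal contract $t$ for $\theta$ earns more than $\frac12$. It therefore induces the costly action, and leaves the agent a utility $A\le\varepsilon$. The free action shows that $A\ge t_2/2$. So
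$$\eta t_0=\tfrac14+A-(1-\eta)t_2\ \ge\ \tfrac14-A\ \ge\ \tfrac14-\varepsilon .$$

Now mix in, with probability $\sqrt\eta$, a type that always yields outcome $0$. On this mixture $t$ earns at most $1-(\frac14-\varepsilon)/\sqrt\eta$, which is below $-\varepsilon$ for small $\eta$. The zero contract earns at least $0$. Hence no contract is $\varepsilon$-optimal for both $\theta$ and the mixture.

For fixed $N$, a sample from the mixture consists only of copies of $\theta$ with probability $(1-\sqrt\eta)^N$, which tends to $1$ as $\eta\to0$. On that sample, a deterministic learner must return a contract that is $\varepsilon$-optimal for $\theta$. A randomized learner must do so with probability at least $1-\delta$, which exceeds $\delta$ when $\delta<1/2$. In either case, for small $\eta$ the learner fails on the mixture with probability greater than $\delta$. ∎
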